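\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathtt{C}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\ups}{\upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\top}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\err}{\diamondsuit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator*{\argmax}{argmax}

\title{Fisher and Wilks expansions beyond the critical dimension\\ for a fixed design}
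\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite sample theory of the penalized maximum likelihood estimator (pMLE) applies to a fixed design as long as the effective dimension is small relative to the sample size $n$. When the two are comparable, exact formulas have relied on randomness in the design or in the signal. We remove this requirement for smooth, strongly concave penalized likelihoods with independent responses, including logistic and robust regression. The target, the Fisher information and the variance of the score are replaced by the solution of an explicit system with three equations per observation. The system is always solvable, and it predicts a unique mean and covariance. Suppose that the fourth powers of the off-diagonal entries of two $n\times n$ matrices, computed from the solution, sum to $o(n)$. Then the system gives, to leading order, the bias, the covariance, the loss, the Wilks statistic, the law of the fitted values and the Gaussian law of typical contrasts. No relation between the dimension and $n$ is assumed. For robust regression with equal leverages and hat matrix $H$, the condition is $\sum_{i\ne j}H_{ij}^4=o(n)$. It is necessary and sufficient for the Gaussian-design description of the residuals to hold for all admissible losses and error laws.
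\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62F12. Secondary 62J12, 62E20.

\noindent\emph{Keywords:} penalized MLE, Fisher and Wilks expansions, fixed design, proportional regime.

\tableofcontents

\section{Introduction}

This paper describes the pMLE when the number of parameters is comparable with the number of observations and the design is a given, non-random matrix.

Let $Y_1,\dots,Y_n$ be independent real responses, and let $\Psi$ be a $p\times n$ matrix with columns $\Psi_i$. Given losses $\ell_i$ and a penalty matrix $G^2\ge0$, put
\[
L_G(\ups)=-\sum_{i=1}^n\ell_i\bigl(\langle\Psi_i,\ups\rangle,Y_i\bigr)-\tfrac12\|G\ups\|^2,
\qquad
\tilde\ups_G=\argmax_{\ups\in\R^p}L_G(\ups).
\]
The choice $\ell_i(\eta,y)=\phi(\eta)-y\eta$ gives generalized linear models, the main example of the stochastically linear smooth models of \cite{Sp}. The choice $\ell_i(\eta,y)=\rho(y-\eta)$ gives robust regression. The model may be misspecified.

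\subsection{Theory below the critical dimension}

Let $\ups_G^*$ maximize $\E L_G$, and let $\F_G=-\nabla^2\E L_G(\ups_G^*)$. Spokoiny \cite{Sp} proves the Fisher and Wilks expansions
\begin{equation}\label{classical}
\tilde\ups_G-\ups_G^*\approx\F_G^{-1}\nabla L_G(\ups_G^*),
\qquad
2L_G(\tilde\ups_G)-2L_G(\ups_G^*)\approx\|\F_G^{-1/2}\nabla L_G(\ups_G^*)\|^2 .
\end{equation}
The design is fixed. The relative error is small if the effective dimension is much smaller than $n$. This continues a line of work begun by Huber \cite{Hu}. Recent refinements include bias correction \cite{Lin,CK} and high-order Laplace expansions \cite{KK}. They also stay in the range $p=o(n)$.

\subsection{Challenges and goals}

\subsubsection{Dimension comparable with the sample size}
For $p\asymp n$, the expansions \eqref{classical} fail at leading order. For a Gaussian design they are replaced by a few scalar equations; see \cite{EK,DM} for robust regression and \cite{SC} for logistic regression. Such results have been extended to other random designs with independent rows \cite{MS}, to rotationally invariant designs \cite{GAK}, and to posterior marginals \cite{SS}. In all these works the design is random, and the proofs use this randomness.

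\subsubsection{Fixed design}
The theory behind \eqref{classical} concerns the design at hand. Our goal is a theory of the same kind for $p\asymp n$. The closest results are the following.

Lei, Bickel and El Karoui \cite{LBE} prove coordinatewise asymptotic normality in robust regression with a fixed design. Their conditions are verified for random ensembles, and the variance is not identified by a formula. Dudeja, Sen and Lu \cite{DSL} treat regularized least squares for nearly deterministic designs. They need random signs, and all powers of the Gram matrix must be entrywise close to multiples of the identity. Universality of iterative algorithms on structured matrices is studied in \cite{DLS,WZF,GJKP}.

Here there are no random signs, no invariance and no limiting spectrum. The leverages, the signal and the laws of the responses may vary arbitrarily with $i$. As far as we know, Theorem~\ref{Tmain} is the first exact description of a nonlinear regression estimator in this generality.

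\subsection{Main steps of study}

The first step is to find the quantities that replace $\ups_G^*$, $\F_G$ and the variance of the score. They solve the system \eqref{system} below. Equations of this type, with separate parameters for each observation, were derived heuristically by the adaptive TAP and replica methods \cite{OW,MO,TK}. We prove solvability, and uniqueness of the predicted mean and covariance.

The second step is to show that the pMLE follows this solution. We approximate it by an iteration whose nonlinearity has zero mean and zero mean derivative. Such iterations go back to \cite{MP,CO}, and the use of an iteration to construct the solution follows \cite{Bo,DM}. Gaussianity is obtained from the second order Poincar\'e inequality \cite{Ch,NPR}, as in \cite{LBE}.

There are two new ingredients. First, once the derivatives of the nonlinearity are centered, the Poincar\'e inequality alone keeps the Jacobians of the iteration delocalized, although the matrix is deterministic (Lemma~\ref{Ldeloc}). Second, concavity of $L_G$ forces the iteration to contract on average, for arbitrary leverages (Lemma~\ref{Lbasic}).

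\medskip
Section~\ref{Smain} states the results, and Section~\ref{Sex} applies them to robust and logistic regression. Section~\ref{Sproofs} contains the main proofs. Appendix~\ref{Sapp} analyzes the iteration.

\section{Properties of the pMLE}\label{Smain}

A vector used as a matrix factor stands for the corresponding diagonal matrix. Primes denote derivatives in the first argument. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|B\|_4^4=\sum_{i,j}B_{ij}^4$.

\subsection{Conditions}

Fix $\kappa\ge1$, and let $\lambda\in[0,1]$.
\begin{description}
\item[$\boldsymbol{(\ell)}$] Each $\ell_i(\eta,y)$ is three times differentiable in $\eta$, with $\lambda\le\ell_i''\le1$ and $|\ell_i'''|\le\kappa$. The derivative $\ell_i'$ is $1$-Lipschitz in $y$.
\item[$\boldsymbol{(Y)}$] The $Y_i$ are independent, and $\eps_i=Y_i-\E Y_i$ satisfies $\E|\eps_i|^3\le\kappa$.
\item[$\boldsymbol{(\Psi)}$] All $\Psi_i\ne0$. The matrix $D^2=G^2+\lambda\Psi\Psi^\T$ is positive definite, and $\Psi\Psi^\T\le\kappa D^2$.
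\end{description}
These conditions are assumed throughout, and $\C$ denotes constants that depend only on $\kappa$. If $\lambda>0$, then $(\Psi)$ holds with $\kappa\ge1/\lambda$ for any design of full rank with nonzero columns, even when $G=0$. If $\lambda=0$, it asks the penalty to be at least comparable with the information.

\subsection{Effective information and effective score}

The unknowns are $\bar\ups\in\R^p$, $g\in\R^n$, $\tau\in[\lambda,1]^n$ and $w\in[0,\infty)^n$. They define
\begin{gather*}
\F=G^2+\Psi\tau\Psi^\T,\qquad K=\Psi^\T\F^{-1}\Psi,\qquad k_i=K_{ii},\qquad M=K-k,\\
m=\Psi^\T\bar\ups,\qquad \sigma_i^2=\sum_{j}M_{ij}^2w_j .
\end{gather*}
Thus $M$ is the off-diagonal part of $K$. The \emph{effective score} $f_i(z,y)$ is the root $\xi$ of
\begin{equation}\label{score}
\xi=g_i+\tau_i(z+k_i\xi)-\ell_i'(m_i+z+k_i\xi,\,y).
\end{equation}
It exists and is unique by Lemma~\ref{Lbasic}. With $Z_i\sim\mathcal N(0,\sigma_i^2)$ independent of $Y_i$, the system is
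\begin{equation}\label{system}
G^2\bar\ups+\Psi g=0,\qquad
\E f_i(Z_i,Y_i)=0,\qquad
\E f_i'(Z_i,Y_i)=0,\qquad
\E f_i^2(Z_i,Y_i)=w_i .
\end{equation}
A solution predicts the covariance of the pMLE and the law of each fitted value:
\[
\V=\F^{-1}\Psi w\Psi^\T\F^{-1},\qquad \eta_i^\circ=m_i+Z_i+k_if_i(Z_i,Y_i).
\]
If we formally set $k_i=\sigma_i=0$, then \eqref{system} becomes $g_i=\E\ell_i'(m_i,Y_i)$, $\tau_i=\E\ell_i''(m_i,Y_i)$ and $w_i=\Var\ell_i'(m_i,Y_i)$. This gives $\bar\ups=\ups_G^*$ and $\F=\F_G$, as in \eqref{classical}.

\begin{proposition}\label{Pexist}
The system \eqref{system} has a solution. Every solution satisfies $w_i\le\C$ and $\sigma_i^2\le\C k_i$. All solutions have the same $\bar\ups$ and $\V$.
\end{proposition}

The proof is in Section~\ref{Sexist}.

\subsection{Fisher and Wilks expansions}

Fix a solution. Put $\tilde\eta=\Psi^\T\tilde\ups_G$ and
\[
\tilde\xi_i=g_i+\tau_i(\tilde\eta_i-m_i)-\ell_i'(\tilde\eta_i,Y_i),\qquad \tilde z=M\tilde\xi .
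\]
The equation $\nabla L_G(\tilde\ups_G)=0$ then gives the identities
\begin{equation}\label{fisher}
\tilde\ups_G-\bar\ups=\F^{-1}\Psi\tilde\xi,\qquad
\tilde\eta_i=m_i+\tilde z_i+k_i\tilde\xi_i,\qquad
\tilde\xi_i=f_i(\tilde z_i,Y_i).
\end{equation}
The first one has the form of the Fisher expansion. Our main result says that $\tilde\xi$ indeed behaves like a vector of centered, uncorrelated scores with variances $w_i$. The only further assumption concerns the deterministic quantity
\begin{equation}\label{Phi}
\Phi=\sum_{i\ne j}\bigl(K_{ij}^4+S_{ij}^4\bigr),\qquad S=KwK=\Psi^\T\V\Psi .
\end{equation}

We consider sequences of models with $n\to\infty$ and fixed $\kappa$. We write $o_1(n)$ for a random variable $X$ with $\E|X|=o(n)$. A \emph{test function} is a function $\varphi$ on $\R$ or $\R^2$ with
\[
|\varphi(x)-\varphi(x')|\le(1+\|x\|+\|x'\|)\,\|x-x'\| .
\]
The matrices, vectors and test functions below are deterministic and may depend on $n$ arbitrarily.

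\begin{theorem}\label{Tmain}
Assume $(\ell)$, $(Y)$, $(\Psi)$ and $\Phi=o(n)$.
\begin{enumerate}
\item[(i)] If $A$ is symmetric, $\|A\|\le1$ and $\|u\|^2\le n$, then
\[
\langle u,\tilde\xi\rangle=o_1(n),\qquad
\langle A\tilde\xi,\tilde\xi\rangle=\sum_iA_{ii}w_i+o_1(n).
\]
\item[(ii)] For any test functions $\varphi_i$,
\[
\sum_i\varphi_i(\tilde z_i,\eps_i)=\sum_i\E\varphi_i(Z_i,\eps_i)+o_1(n).
\]
\item[(iii)] Let $B$ be an $n\times n$ matrix with $\|B\|\le1$ and $\|B\|_4^4=o(n)$, and let $W_j\sim\mathcal N\bigl(0,\sum_iB_{ji}^2w_i\bigr)$. For any test functions $\varphi_j$,
\[
\sum_j\varphi_j\bigl((B\tilde\xi)_j\bigr)=\sum_j\E\varphi_j(W_j)+o_1(n).
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{Smainproof}.

\begin{corollary}[Fitted values and Wilks expansion]\label{Cwilks}
Under the conditions of Theorem~\ref{Tmain}, for any test functions $\varphi_i$,
\begin{align}
\sum_i\varphi_i(\tilde\eta_i-m_i,\eps_i)&=\sum_i\E\varphi_i(\eta_i^\circ-m_i,\eps_i)+o_1(n),\label{fitted}\\
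L_G(\tilde\ups_G)-L_G(\bar\ups)&=\sum_i\E\bigl\{\ell_i(m_i,Y_i)-\ell_i(\eta_i^\circ,Y_i)\bigr\}-\tfrac12\tr(G^2\V)+o_1(n).\label{wilks}
\end{align}
\end{corollary}

\begin{proof}
The function $f_i$ is $\C$-Lipschitz by Lemma~\ref{Lbasic}, and $|f_i(0,\E Y_i)|\le\C$ because $\E f_i=0$. So \eqref{fitted} follows from (ii) and \eqref{fisher}.

Since $G^2\bar\ups=-\Psi g$, the left side of \eqref{wilks} equals
\[
-\tfrac12\|G\F^{-1}\Psi\tilde\xi\|^2-\sum_i\int_0^{\tilde\eta_i-m_i}\bigl\{\ell_i'(m_i+s,Y_i)-g_i\bigr\}\,ds .
\]
Apply (i) to the first term. By \eqref{score} and \eqref{system}, $\E\eta_i^\circ=m_i$ and $g_i=\E\ell_i'(\eta_i^\circ,Y_i)$. Hence $|g_i-\ell_i'(m_i,\E Y_i)|\le\C$. Each integral is therefore $\C$ times a test function of $(\tilde\eta_i-m_i,\eps_i)$, and \eqref{fitted} applies.
\end{proof}

\subsection{Bias, loss and contrasts}

\begin{corollary}\label{Closs}
Assume the conditions of Theorem~\ref{Tmain}. With $\|\cdot\|_{\tr}$ the trace norm,
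\[
\|D(\E\tilde\ups_G-\bar\ups)\|^2=o(n),\qquad
\|D(\Cov\tilde\ups_G-\V)D\|_{\tr}=o(n).
\]
If $Q^\T Q\le D^2$ and $\ups^*$ is any vector with $\|Q(\bar\ups-\ups^*)\|^2=O(n)$, then
\[
\|Q(\tilde\ups_G-\ups^*)\|^2=\|Q(\bar\ups-\ups^*)\|^2+\tr(Q\V Q^\T)+o_1(n).
\]
Finally, let $a_1,\dots,a_q$ with $q\le n$ satisfy $\sum_ja_ja_j^\T\le D^2$ and $\sum_{i,j}\langle a_j,\F^{-1}\Psi_i\rangle^4=o(n)$. Then, with $W_j\sim\mathcal N(0,a_j^\T\V a_j)$ and any test functions $\varphi_j$,
\[
\sum_j\varphi_j\bigl(\langle a_j,\tilde\ups_G-\bar\ups\rangle\bigr)=\sum_j\E\varphi_j(W_j)+o_1(n).
\]
\end{corollary}

\begin{proof}
We use \eqref{fisher} and $\|D\F^{-1}\Psi\|^2\le\kappa$. In (i), take $u$ proportional to $\E\tilde\xi$, and take $A$ equal to the matrix sign of $\E\tilde\xi\tilde\xi^\T-w$. This gives the first two claims. The third follows from (i) by expanding the square. The last is (iii) with $B_{ji}=\kappa^{-1/2}\langle a_j,\F^{-1}\Psi_i\rangle$, padded with zero rows.
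\end{proof}

\subsection{Critical dimension and scope of the result}

The condition $\Phi=o(n)$ takes the place of the condition on the critical dimension. It allows leverages $k_i$ of order one and restricts only the interaction between different observations. Since $\|K\|,\|S\|\le\C$, it holds whenever the largest off-diagonal entry of $K$ and $S$ tends to zero.

The result has three limitations.
\begin{itemize}
\item The remainders are $o(n)$, so the result is informative when the effective dimension is of order $n$. They are uniform over all models with a given $\kappa$, since the sequence is arbitrary, but we do not obtain a rate.
\item The statements are averages over observations or over a family of contrasts. They say nothing about one prescribed contrast.
\item Smoothness and strong concavity are used. Unpenalized logistic regression and the Lasso are not covered.
\end{itemize}

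\section{Examples}\label{Sex}

\subsection{Robust regression with a balanced design}

Let $Y_i=\langle\Psi_i,\ups^*\rangle+\eps_i$ with i.i.d.\ errors, let $\ell_i(\eta,y)=\rho(y-\eta)$, and let $G=0$. Call $(\rho,\eps)$ \emph{admissible} if $\rho$ is even, $0<\inf\rho''\le\sup\rho''\le1$, $\rho'''$ is bounded, and $\eps$ is symmetric with a finite third moment. Let $H=\Psi^\T(\Psi\Psi^\T)^{-1}\Psi$ be the hat matrix. Following \cite{Hu}, call the design \emph{balanced} if all $H_{ii}$ equal $\alpha=p/n$.

Put $\prox_v=(\mathrm{id}+v\rho')^{-1}$, and let $\gamma$ be standard normal and independent of $\eps$. For Gaussian designs, \cite{EK,DM} describe the estimator by the solution $(v,r)$ of
\begin{equation}\label{EK}
\E\prox_v'(\eps+r\gamma)=1-\alpha,\qquad
\E\bigl\{\eps+r\gamma-\prox_v(\eps+r\gamma)\bigr\}^2=\alpha r^2 .
\end{equation}

\begin{theorem}\label{Thuber}
For a sequence of deterministic balanced designs with fixed $\alpha\in(0,1)$, the following are equivalent.
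\begin{enumerate}
\item[(a)] $\sum_{i\ne j}H_{ij}^4=o(n)$.
\item[(b)] For every admissible $(\rho,\eps)$, the empirical law of the pairs $(\eps_i,Y_i-\tilde\eta_i)$ converges weakly in probability to the law of $(\eps,\prox_v(\eps+r\gamma))$.
\end{enumerate}
In this case Corollaries~\ref{Cwilks} and~\ref{Closs} hold with $\bar\ups=\ups^*$ and $\V=\frac{1-\alpha}{\alpha}\,r^2(\Psi\Psi^\T)^{-1}$.
\end{theorem}

\begin{proof}
Take $\bar\ups=\ups^*$, $g=0$, and constant $\tau$ and $w$. Then $\E f_i=0$ by symmetry. The map in the proof of Proposition~\ref{Pexist} therefore preserves constant vectors, and it has a constant fixed point.

For constant $\tau$ and $w$ we have $K=H/\tau$, $S=wH/\tau^2$ and $\sigma_i^2=\alpha(1-\alpha)w/\tau^2$. Put
\[
v=\frac{\alpha}{(1-\alpha)\tau},\qquad r=\frac{\sigma_i}{1-\alpha}.
\]
By \eqref{score}, the variable $e=Y_i-\eta_i^\circ$ equals $\prox_v(\eps_i-Z_i/(1-\alpha))$, and $\rho'(e)=(1-\alpha)f_i-\tau Z_i$. Differentiating in $Z_i$ shows that $\E f_i'=0$ is the first equation in \eqref{EK}. Given this equation, $f_i$ is orthogonal to $Z_i$, so
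\[
\E\rho'(e)^2=(1-\alpha)^2\E f_i^2+\alpha(1-\alpha)w .
\]
Hence $\E f_i^2=w$ is equivalent to $v^2\E\rho'(e)^2=\alpha r^2$, which is the second equation. Finally, $\Phi\le\C\sum_{i\ne j}H_{ij}^4$. So (a) implies (b) and the last claim.

Conversely, take $\rho(t)=t^2/2$ and let $\eps_i$ be random signs. The residual is $(1-\alpha)\eps_i-X_i$ with $X_i=\sum_{j\ne i}H_{ij}\eps_j$. By (b), the average law of the $X_i$ tends to $\mathcal N(0,\alpha(1-\alpha))$. The $X_i$ are uniformly sub-Gaussian, so the average fourth moment converges as well. Since $\E X_i^4=3\alpha^2(1-\alpha)^2-2\sum_{j\ne i}H_{ij}^4$, we obtain (a).
\end{proof}

Thus the condition that is needed already for least squares suffices for every admissible M-estimator. Here are two explicit examples.
\begin{itemize}
\item If $C$ is a symmetric Paley conference matrix, then $H=\frac12(I+C/\sqrt{n-1})$ is a balanced projector, and $\sum_{i\ne j}H_{ij}^4\le1$.
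\item Let the regressors be the Walsh functions indexed by a set $E\subset\{0,1\}^d$ of density $\alpha$. By Parseval's identity, (a) holds if and only if the nontrivial Fourier coefficients of the indicator of $E$ tend to zero uniformly. It fails if $E$ is a subspace.
\end{itemize}

\subsection{Logistic regression}

Let $\ell_i(\eta,y)=\phi(\eta)-y\eta$ with $\phi(\eta)=\log(1+\mathrm e^\eta)$. Let the $Y_i$ be independent Bernoulli variables with arbitrary success probabilities. Then $(\ell)$ and $(Y)$ hold with $\lambda=0$, and Theorem~\ref{Tmain} applies if $\Psi\Psi^\T\le\kappa G^2$ and $\Phi=o(n)$. The predicted fitted value solves
\[
\eta_i^\circ+v_i\phi'(\eta_i^\circ)=m_i+v_i(g_i+Y_i)+\frac{Z_i}{1-\tau_ik_i},\qquad v_i=\frac{k_i}{1-\tau_ik_i}.
\]
This has the form found in \cite{SC}, with separate parameters for each observation.

For a given model, $\Phi$ is computed from the solution of \eqref{system}. The next result shows that most designs satisfy the condition for all models at once. In particular, the success probabilities may depend on the realized design in any way.

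\begin{proposition}\label{Pgauss}
Let $\lambda=0$, $p\le c_0n$ and $G^2\ge nI/c_0$. Let $\Psi_i\sim\mathcal N(0,C_i)$ be independent with $0\ne C_i\le I$. Fix $W>0$. With probability tending to one, $(\Psi)$ holds with $\kappa$ depending only on $c_0$, and $\Phi\le c_1\log^2n$ for all $\tau\in[0,1]^n$ and $w\in[0,W]^n$. Here $c_1$ depends only on $c_0$ and $W$.
\end{proposition}

\begin{proof}
In this proof, constants depend on $c_0$ and $W$. Divide $\Psi$ and $G$ by $\sqrt n$. By the standard net bound, the convex set $\mathcal B=\{\|\Psi\|\le c_2\}$ has probability tending to one if $c_2$ is large.

Fix $(\tau,w)$. Let $\F_\circ$ and $\V_\circ$ be defined without observations $1$ and $2$. Let $K^\circ$ and $S^\circ$ be the $2\times2$ matrices with entries $\Psi_a^\T\F_\circ^{-1}\Psi_b$ and $\Psi_a^\T\V_\circ\Psi_b$, for $a,b\in\{1,2\}$. By the Woodbury formula,
\[
\F^{-1}(\Psi_1,\Psi_2)=\F_\circ^{-1}(\Psi_1,\Psi_2)\bigl(I+\mathrm{diag}(\tau_1,\tau_2)K^\circ\bigr)^{-1}.
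\]
On $\mathcal B$ the last factor is bounded, and its off-diagonal entries are at most $|K^\circ_{12}|$ in absolute value. Hence $|K_{12}|+|S_{12}|\le\C(|K^\circ_{12}|+|S^\circ_{12}|)$ on $\mathcal B$. Given the other columns, $K^\circ_{12}$ and $S^\circ_{12}$ are bilinear forms in $\Psi_1$ and $\Psi_2$. If those columns have norm at most $c_2$ as a matrix, the forms are bounded, and their fourth moments are at most $\C/n^2$. Therefore $\E\,\Phi\mathbf 1_{\mathcal B}\le\C$.

On $\mathcal B$, the function $\Phi^{1/4}$ is $\C$-Lipschitz in $\Psi$ for the Frobenius norm, and $\C$-Lipschitz in $(\tau,w)$. Gaussian concentration for a Lipschitz extension gives
\[
\mathbb P(\Phi^{1/4}>\C+t,\ \mathcal B)\le2\mathrm e^{-nt^2/\C}.
\]
Take $t$ to be a large multiple of $\sqrt{\log n}$. A union bound over a grid of mesh $1/n$ in $(\tau,w)$, which has at most $(\C n)^{2n}$ points, completes the proof.
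\end{proof}

\section{Tools and proofs}\label{Sproofs}

\subsection{Normalization and basic bounds}

Replace $\ell_i$ by $\ell_i-\lambda\eta^2/2$, $G^2$ by $D^2$, $\tau_i$ by $\tau_i-\lambda$, and $g$ by $g-\lambda m$. This leaves $L_G$, $\F$, $K$, $f_i$ and \eqref{system} unchanged. After a linear change of $\ups$, we may therefore assume
\[
\lambda=0,\qquad G^2=I,\qquad\|\Psi\|^2\le\kappa .
\]
Put $c_i=1-\tau_ik_i$, $v_i=k_i/c_i$, $b_i=c_ik_i$ and $\varrho=\kappa/(1+\kappa)<1$.

\begin{lemma}\label{Lbasic}
Let $\tau\in[0,1]^n$. Then $0<v_i\le\kappa$, $c_i\ge1/(1+\kappa)$, $\|M\|\le\kappa$, and
\begin{equation}\label{ward}
M\tau M\le b+M-\tau kM-M\tau k .
\end{equation}
The function $f_i$ is well defined and $\C$-Lipschitz in $(z,y)$, and $|f_i''|\le\C$. If $\E f_i'(Z_i,Y_i)=0$, then $q_i=\E f_i'(Z_i,Y_i)^2$ satisfies
\begin{equation}\label{AT}
q_i\le\C\tau_i,\qquad b_iq_i\le\varrho\,\tau_i .
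\end{equation}
\end{lemma}

\begin{proof}
By the Sherman--Morrison formula, $v_i=\Psi_i^\T(\F-\tau_i\Psi_i\Psi_i^\T)^{-1}\Psi_i\le\kappa$ and $c_i=1/(1+\tau_iv_i)$. Both $K$ and $k$ lie between $0$ and $\kappa I$. Also $K-K\tau K=\Psi^\T\F^{-2}\Psi\ge0$. Substituting $K=k+M$ gives \eqref{ward}.

The difference of the two sides of \eqref{score} has $\xi$-derivative $c_i+k_i\ell_i''\ge c_i$. So the root exists, is unique and is $\C$-Lipschitz. Implicit differentiation gives
\begin{equation}\label{fprime}
f_i'=\frac{\tau_i-\ell_i''}{c_i+k_i\ell_i''},\qquad
f_i''=-\frac{\ell_i'''}{(c_i+k_i\ell_i'')^3}.
\end{equation}
Thus $-1/(c_i+k_i)\le f_i'\le\tau_i/c_i$. A centered variable with values in $[-a,a']$ has variance at most $aa'$. Hence $q_i\le\tau_i/\{c_i(c_i+k_i)\}$, and $b_iq_i\le\tau_iv_i/(1+v_i)\le\varrho\tau_i$.
\end{proof}

\begin{lemma}\label{Lstab}
For any $z\in\R^n$, put $\xi_i=f_i(z_i,Y_i)$ and $e=M\xi-z$. Then $\|\tilde z-z\|+\|\tilde\xi-\xi\|\le\C\|e\|$.
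\end{lemma}

\begin{proof}
Put $\ups=\bar\ups+\F^{-1}\Psi\xi$ and $\eta=m+z+k\xi$, so that $\Psi^\T\ups=\eta+e$. By \eqref{score}, $\xi=g+\tau(\eta-m)-\ell'(\eta,Y)$. Together with $\bar\ups=-\Psi g$, this yields
\[
-\nabla L_G(\ups)=\Psi\bigl\{\ell'(\eta+e,Y)-\ell'(\eta,Y)-\tau e\bigr\}.
\]
The function $L_G$ is $1$-strongly concave. So $\|\tilde\ups_G-\ups\|\le\sqrt\kappa\,\|e\|$ and $\|\tilde\eta-\eta\|\le\C\|e\|$. It remains to use $\|\tilde\xi-\xi\|\le\|\tilde\eta-\eta\|$ and $\tilde z-z=M(\tilde\xi-\xi)+e$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pexist}}\label{Sexist}

\emph{A priori bound.} Suppose that $\E f_i=\E f_i'=0$ and $w_i\le\E f_i^2$ for all $i$. Split the variance of $f_i$ by conditioning on $Y_i$. The Lipschitz bound in $y$ and the Gaussian Poincar\'e inequality give
\[
\E f_i^2\le\C+q_i\sigma_i^2 .
\]
The diagonal of \eqref{ward} reads $\sum_jM_{ij}^2\tau_j\le b_i$. Also $\sum_jM_{ij}^2\le\kappa k_i\le\C b_i$. Put $s=\max_i\sigma_i^2/b_i$. By \eqref{AT},
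\[
\sigma_i^2\le\sum_jM_{ij}^2(\C+s\,b_jq_j)\le(\C+\varrho s)\,b_i .
\]
Hence $s\le\C$ and $\E f_i^2\le\C$.

\emph{Existence.} Let $W$ exceed the last constant. Take $(\tau,w)\in[0,1]^n\times[0,W]^n$, which fixes $k_i$, $v_i$ and $\sigma_i$. Equation \eqref{score} is equivalent to
\[
\eta_i^\circ+v_i\ell_i'(\eta_i^\circ,Y_i)=u_i+Z_i/c_i,\qquad u_i=m_i+v_ig_i .
\]
The condition $\E f_i=0$ means $\E\eta_i^\circ=m_i$. As a function of $u_i$, the mean $\E\eta_i^\circ$ has slope in $[1/(1+v_i),1]$. So this condition determines $g_i$ as a nondecreasing $1$-Lipschitz function of $m_i$. The equation $\bar\ups+\Psi g=0$ is then the optimality condition of a strongly convex problem. It has a unique solution, which is continuous in $(\tau,w)$.

With $\ell_i''$ evaluated at $(\eta_i^\circ,Y_i)$, define
\[
\tau_i^+=\frac{\E\{\ell_i''/(1+v_i\ell_i'')\}}{\E\{1/(1+v_i\ell_i'')\}},\qquad
w_i^+=\min(\E f_i^2,W).
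\]
This is a continuous map of the box into itself, so it has a fixed point by Brouwer's theorem. At the fixed point, $\tau_i$ is a weighted average of $\ell_i''$, and \eqref{fprime} gives $\E f_i'=0$. The a priori bound then shows that $w_i=\E f_i^2$.

\emph{Uniqueness.} Take two solutions, and let $\Delta$ denote the difference between their values. Write $Z_i=\sigma_iN_i$, with the same standard normal $N_i$ and the same $Y_i$ for both. Then
\[
\eta_i^\circ=m_i+\sigma_iN_i+k_if_i,\qquad
\ell_i'(\eta_i^\circ,Y_i)=g_i+\tau_i\sigma_iN_i-c_if_i,
\]
and $f_i$ is orthogonal to $1$ and $N_i$. Monotonicity of $\ell_i'$ gives
\begin{equation}\label{mono}
0\le\Delta g_i\,\Delta m_i+\Delta(\tau_i\sigma_i)\,\Delta\sigma_i-\E\{\Delta(c_if_i)\,\Delta(k_if_i)\}.
\end{equation}
Put $\Theta=\F^{-1}\Psi\sqrt w$, $P=K\sqrt w=\Psi^\T\Theta$ and $\Gamma=(\tau K-I)\sqrt w$. Then $\Theta+\Psi\Gamma=0$. The off-diagonal part of row $i$ of $P$ has norm $\sigma_i$, and that of $\Gamma$ is $\tau_i$ times it. The diagonal entries are $P_{ii}=k_i\sqrt{w_i}$ and $\Gamma_{ii}=-c_i\sqrt{w_i}$.

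Expand the products in \eqref{mono} and apply the Cauchy--Schwarz inequality to the cross terms. The second term is at most $\sum_{j\ne i}\Delta\Gamma_{ij}\Delta P_{ij}$. The third term, with its sign, is at most $\Delta\Gamma_{ii}\Delta P_{ii}$. Summing over $i$ gives
\[
0\le-\|\Delta\bar\ups\|^2-\|\Delta\Theta\|_{\Fr}^2 .
\]
So $\bar\ups$ and $\V=\Theta\Theta^\T$ are unique. \qed

\subsection{Proof of Theorem~\ref{Tmain}}\label{Smainproof}

We approximate $\tilde z$ by the $t$th term of an iteration with a nonlinearity smoothed at level $\delta\in(0,1)$. The limits are taken in the order $n\to\infty$, $\delta\to0$, $t\to\infty$. The symbol $\err$ denotes any deterministic quantity with $\lim_{\delta\to0}\limsup_{n\to\infty}|\err|/n=0$ for each fixed $t$. The constants $\C$ do not depend on $\delta$ or $t$.

\subsubsection{Smoothing}
Write $Y_i=T_i(\gamma_i)$, with $T_i$ nondecreasing and $\gamma_i$ independent standard normal variables. Truncate $T_i-\E Y_i$ at levels $\pm R$, and convolve with a smooth kernel of width $s$. This gives a smooth function $T_i^\delta$. By $(Y)$ and monotonicity,
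\[
\E|T_i^\delta(\gamma_i)-Y_i|^2\le\C(R^{-1}+R^2s).
\]
Convolve $f_i$ in both variables with a kernel of width $s$, and substitute $y=T_i^\delta(\gamma)$. Call the result $h_i(z,\gamma)$. Choosing $R$ large and then $s$ small, both depending only on $\delta$ and $\kappa$, we obtain
\begin{equation}\label{smooth}
\E\sup_z|h_i(z,\gamma_i)-f_i(z,Y_i)|^2\le\delta^2,\qquad
\E|T_i^\delta(\gamma_i)-Y_i|^2\le\delta^2,\qquad
|h_i'|+|h_i''|\le\C .
\end{equation}
All partial derivatives of $h_i$ and $T_i^\delta$ of orders one to three are bounded in terms of $\delta$ and $\kappa$.

Let $z^t,\xi^t$ be the iteration \eqref{iter} of the appendix, with these $h_i$ and with $M_t=M$. Proposition~\ref{Pse} applies, because $\|M\|_4^4\le\Phi=o(n)$. We use its notation $\Sigma^t$, $Z^t$ and $\Xi^t$.

\subsubsection{The covariance is preserved}
Put $\Sigma^\circ=MwM$. Its diagonal entries are $\sigma_i^2$. For $i\ne j$ we have $\Sigma^\circ_{ij}=S_{ij}-(k_iw_i+k_jw_j)K_{ij}$, so $\sum_{i\ne j}(\Sigma_{ij}^\circ)^4\le\C\Phi$. We claim that for every $t\ge1$,
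\begin{equation}\label{stat}
\|\Sigma^t-\Sigma^\circ\|_{\Fr}^2=\err,\qquad
\|\Cov\xi^t-w\|_{\Fr}^2=\err .
\end{equation}
We have $\Sigma^1=\Sigma^\circ$ and $\Sigma^{t+1}=M(\Cov\xi^t)M$. So it suffices to derive the second relation from the first.

Write $Z_i^t=s_i^tN_i^t$ with $s_i^t\ge0$ and $N_i^t$ standard normal, and put $d_i^t=\delta+\C|s_i^t-\sigma_i|$. Since $|s_i^t-\sigma_i|^2\le|\Sigma_{ii}^t-\sigma_i^2|$, the first relation in \eqref{stat} gives $\sum_i\{(d_i^t)^2+(d_i^t)^4\}=\err$.

By \eqref{smooth}, the variable $h_i(Z_i^t,\gamma_i)$ is within $d_i^t$ of $f_i(\sigma_iN_i^t,Y_i)$ in $L^2$. By \eqref{system}, the latter variable is orthogonal to $1$ and $N_i^t$. By Gaussian integration by parts, $\Xi_i^t$ is the projection of $h_i(Z_i^t,\gamma_i)$ onto the orthogonal complement of $1$ and $N_i^t$. Therefore
\begin{equation}\label{close}
\|\Xi_i^t-f_i(\sigma_iN_i^t,Y_i)\|_{L^2}\le d_i^t,\qquad
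\|\Xi_i^t-h_i(Z_i^t,\gamma_i)\|_{L^2}\le d_i^t .
\end{equation}
In particular, $\sum_i(\Var\Xi_i^t-w_i)^2=\err$. For $i\ne j$, \eqref{price} and \eqref{smooth} give
\[
\Cov(\Xi_i^t,\Xi_j^t)^2\le\C\min\{(\Sigma_{ij}^t)^2,(\Sigma_{ij}^t)^4\}
\le\C\{(\Sigma_{ij}^\circ)^4+(\Sigma_{ij}^t-\Sigma_{ij}^\circ)^2\}.
\]
Thus $\|\Cov\Xi^t-w\|_{\Fr}^2=\err$. Proposition~\ref{Pse}(c) now proves \eqref{stat}.

Two consequences will be used. First, $\E\|z^t\|^2+\E\|\xi^t\|^2\le\C n+\err$. Second, by \eqref{close}, Proposition~\ref{Pse}(b) and \eqref{smooth},
\begin{equation}\label{recenter}
\sum_i\E\{\xi_i^t-f_i(z_i^t,Y_i)\}^2=\err .
\end{equation}
Indeed, the second bound in \eqref{close} says that the affine function subtracted in $\Xi_i^t$ has $L^2$ norm at most $d_i^t$. Its coefficients are close to those used in $\xi_i^t$.

\subsubsection{Contraction}
Let $N,N'$ be jointly Gaussian standard normal variables with correlation $r$. The Hermite expansion and the inequality $1-r^j\le j(1-r)$ give
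\[
\E\{\psi(N)-\psi(N')\}^2\le\E\psi'(N)^2\;\E(N-N')^2
\]
for every Lipschitz function $\psi$. Apply this to $f_i$, conditionally on $Y_i$. With \eqref{close}, we get for $t\ge2$
\[
\|\Xi_i^t-\Xi_i^{t-1}\|_{L^2}\le\sqrt{q_i}\,\|Z_i^t-Z_i^{t-1}\|_{L^2}+\C(d_i^t+d_i^{t-1}).
\]
Put $U_t=\sum_i\tau_i\E(z_i^{t+1}-z_i^t)^2$ and $x=\xi^t-\xi^{t-1}$. The process $(Z^t)$ has the same covariance as $(z^t)$. So Proposition~\ref{Pse}(b) and \eqref{AT} yield
\begin{equation}\label{step}
\sum_ib_i\E x_i^2\le\varrho\,U_{t-1}+\err,\qquad
\E\|x\|^2\le\C U_{t-1}+\err .
\end{equation}
Since $Mx=z^{t+1}-z^t$, inequality \eqref{ward} gives
\[
U_t\le\sum_ib_i\E x_i^2+\sum_i(1-2\tau_ik_i)\,\E\{x_i(z_i^{t+1}-z_i^t)\}.
\]
The last sum is $o(n)$ by \eqref{orth}. Hence $U_t\le\varrho U_{t-1}+\err$, and $U_t\le\C\varrho^tn+\err$. By \eqref{step}, the same bound holds for $\E\|z^{t+1}-z^t\|^2$.

Now apply Lemma~\ref{Lstab} with $z=z^t$. The residual is
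\[
e=M\{f(z^t,Y)-\xi^t\}+z^{t+1}-z^t .
\]
Together with \eqref{recenter}, this proves
\begin{equation}\label{approx}
\E\|\tilde z-z^t\|^2+\E\|\tilde\xi-\xi^t\|^2\le\C\varrho^tn+\err .
\end{equation}

\subsubsection{Finalizing the proof}
By \eqref{approx} and the Cauchy--Schwarz inequality, replacing $(\tilde z,\tilde\xi)$ by $(z^t,\xi^t)$ changes each expression in (i)--(iii) by at most $\C\varrho^{t/2}n+\err$ in $L^1$. In (ii) and (iii), we also replace $Y_i$ by $T_i^\delta(\gamma_i)$ and convolve the test functions with a smooth kernel of width $\delta$. This costs $\err$.

Each expression is now a smooth function of a standard Gaussian vector. By \eqref{jac} and the Poincar\'e inequality, its variance is $O(n)$ for fixed $\delta$ and $t$. It remains to compute the means.

For (i), we have $\E\xi^t=0$ and $|\tr A(\Cov\xi^t-w)|\le\sqrt n\,\|\Cov\xi^t-w\|_{\Fr}=\err$.

For (ii), Proposition~\ref{Pse}(a) replaces $z_i^t$ by $Z_i^t$, which is independent of $\gamma_i$. Replacing $s_i^t$ by $\sigma_i$ and undoing the smoothing costs $\err$.

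For (iii), apply Proposition~\ref{Pse}(a) to the iteration with $M_{t+1}=B$, for which $z^{t+1}=B\xi^t$. The variances of the coordinates differ from $(BwB^\T)_{jj}$ by a total of at most $\sqrt n\,\|\Cov\xi^t-w\|_{\Fr}=\err$.

In each case the $L^1$ error is at most $\C\varrho^{t/2}n+\err$. Letting $n\to\infty$, $\delta\to0$ and $t\to\infty$ completes the proof. \qed

\appendix

\section{Centered iterations with a deterministic matrix}\label{Sapp}

Fix $T$ and $\Lambda$, and let $\A$ denote constants that depend only on them. Let $M_1,\dots,M_T$ be deterministic $n\times n$ matrices with
\[
\|M_t\|\le\Lambda,\qquad\|M_t\|_4^4=o(n).
\]
Let $0\le w_i\le\Lambda$. Let $h_i(z,\gamma)$ be smooth functions whose partial derivatives of orders one to three are bounded by $\Lambda$. For a standard normal vector $\omega=(\zeta,\gamma)\in\R^{2n}$, put $\xi^0=\sqrt w\,\zeta$ and, for $1\le t\le T$,
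\begin{equation}\label{iter}
z^t=M_t\xi^{t-1},\qquad
\xi_i^t=h_i(z_i^t,\gamma_i)-\mu_i^t-\beta_i^tz_i^t ,
\end{equation}
where $\mu_i^t=\E h_i(z_i^t,\gamma_i)$ and $\beta_i^t=\E h_i'(z_i^t,\gamma_i)$. By induction, all these vectors are centered. The diagonal matrices $F^t$ with entries $h_i'(z_i^t,\gamma_i)-\beta_i^t$ are centered as well.

The chain rule bounds the Jacobians with respect to $\omega$ in operator norm:
\begin{equation}\label{jac}
\|\nabla z^t\|+\|\nabla\xi^t\|+\|\nabla\,\mathrm{diag}\,F^t\|\le\A .
\end{equation}
We use the Gaussian Poincar\'e inequality in the forms $\Var X\le\E\|\nabla X\|^2$ and $\E(X-\E X)^4\le9\,\E\|\nabla X\|^4$. In particular, $\Sigma^t=\Cov z^t$ and $\Cov\xi^t$ have norm at most $\A$.

\subsection{Delocalization of the Jacobians}

For $0\le s<t\le T$, the derivative of $z^t$ with respect to $\xi^s$ is
\[
R^{t,s}=M_tF^{t-1}M_{t-1}\cdots F^{s+1}M_{s+1},\qquad\|R^{t,s}\|\le\A .
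\]

\begin{lemma}\label{Ldeloc}
For all $s<t$, we have $\E\|R^{t,s}\|_4^4=o(n)$.
\end{lemma}

\begin{proof}
We use induction on $t-s$. The case $t-s=1$ is the assumption. For a unit vector $e\in\R^{2n}$,
\begin{equation}\label{dR}
\partial_eR^{t,s}=\sum_{s<u<t}R^{t,u}(\partial_eF^u)R^{u,s},\qquad\|\partial_eF^u\|_{\Fr}\le\A .
\end{equation}

\emph{Fluctuations.} Write $R^{\circ2}$ for the entrywise square of $R$. By \eqref{dR},
\[
\|\nabla R_{ij}^{t,s}\|^2\le\A\sum_u\bigl((R^{t,u})^{\circ2}(R^{u,s})^{\circ2}\bigr)_{ij}.
\]
The row and column sums of $(R^{u,s})^{\circ2}$ are bounded, so its operator norm is bounded. The Poincar\'e inequality and the induction hypothesis give
\[
\E\|R^{t,s}-\E R^{t,s}\|_4^4\le\A\sum_{s<u<t}\E\|R^{t,u}\|_4^4=o(n).
\]

\emph{Mean.} We have $\E R^{t,s}=M_tX$ with $X=\E F^{t-1}R^{t-1,s}$. Since $F^{t-1}$ is centered, for a unit vector $a$,
\[
(Xa)_i=\Cov\bigl(F_{ii}^{t-1},(R^{t-1,s}a)_i\bigr).
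\]
By \eqref{dR}, $\|\nabla(R^{t-1,s}a)_i\|\le\A\sum_{s<u<t-1}\max_l|R_{il}^{t-1,u}|$, uniformly in $a$. The Poincar\'e inequality thus bounds each row of $X$, and
\[
\|X\|_{\Fr}^2\le\A\sum_u\sum_i\E\max_l|R_{il}^{t-1,u}|^2
\le\A\sum_u\bigl(n\,\E\|R^{t-1,u}\|_4^4\bigr)^{1/2}=o(n).
\]
Hence $\|\E R^{t,s}\|_{\Fr}^2=o(n)$. The entries are bounded, so $\|\E R^{t,s}\|_4^4=o(n)$ as well.
\end{proof}

\subsection{Gaussian approximation}

Let $(Z^t)_{t\le T}$ be a centered Gaussian process, independent of $\gamma$, with the same covariance as $(z^t)_{t\le T}$. Put
\[
\Xi_i^t=h_i(Z_i^t,\gamma_i)-\bar\mu_i^t-\bar\beta_i^tZ_i^t,\qquad
\bar\mu_i^t=\E h_i(Z_i^t,\gamma_i),\quad\bar\beta_i^t=\E h_i'(Z_i^t,\gamma_i).
\]
For $i\ne j$, consider $\Cov(\Xi_i^t,\Xi_j^t)$ as a function of $\Sigma_{ij}^t$ at fixed variances. By Gaussian integration by parts, its $l$th derivative is the expected product of the $l$th derivatives of $\Xi_i^t$ and $\Xi_j^t$ in $z$. The function and its first derivative vanish at zero. Therefore
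\begin{equation}\label{price}
|\Cov(\Xi_i^t,\Xi_j^t)|\le\min\Bigl\{4|\Sigma_{ij}^t|\max_l\|h_l'\|_\infty^2,\ (\Sigma_{ij}^t)^2\max_l\|h_l''\|_\infty^2\Bigr\}.
\end{equation}
Write $z_i=(z_i^t)_{t\le T}$ and $Z_i=(Z_i^t)_{t\le T}$.

\begin{proposition}\label{Pse}
There are numbers $\epsilon_i\in[0,\A]$ with $\sum_i\epsilon_i=o(n)$ such that the following holds for $1\le s,t\le T$.
\begin{enumerate}
\item[(a)] For all $i,j$ and every $C^2$ function $\varphi$ with $\|\nabla^2\varphi(x)\|\le1+\|x\|$,
\[
|\E\varphi(z_i,z_j,\gamma_i,\gamma_j)-\E\varphi(Z_i,Z_j,\gamma_i,\gamma_j)|\le\A(\epsilon_i+\epsilon_j).
\]
\item[(b)] We have $|\mu_i^t-\bar\mu_i^t|+|\beta_i^t-\bar\beta_i^t|\le\A\epsilon_i$ and $|\E\xi_i^t\xi_j^s-\E\Xi_i^t\Xi_j^s|\le\A(\epsilon_i+\epsilon_j)$. Moreover,
\begin{equation}\label{orth}
\sum_i|\E\xi_i^tz_i^s|=o(n).
\end{equation}
\item[(c)] $\|\Cov\xi^t-\Cov\Xi^t\|_{\Fr}^2=o(n)$.
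\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $r_i=\max_{s<t}\max_l|R_{il}^{t,s}|$ and $\epsilon_i=(\E r_i^2)^{1/2}$. Lemma~\ref{Ldeloc} gives $\sum_i\epsilon_i^4=o(n)$, and hence $\sum_i\epsilon_i=o(n)$.

The chain rule gives $|\partial z_i^t/\partial\gamma_l|\le\A r_i$, so $|\E z_i^t\gamma_l|\le\A\epsilon_i$. For unit vectors $e,e'$, it also gives
\[
\partial_e\partial_{e'}z^t=\sum_{1\le s<t}R^{t,s}y^s .
\]
Here $y_l^s$ is the Hessian of $h_l$ evaluated on $\partial_e(z_l^s,\gamma_l)$ and $\partial_{e'}(z_l^s,\gamma_l)$. By \eqref{jac} and the Cauchy--Schwarz inequality, $\sum_l|y_l^s|\le\A$. Hence $\|\nabla^2z_i^t\|\le\A r_i$.

Let $X=(z_i,z_j,\gamma_i,\gamma_j)$, and let $X^\circ$ be an independent copy of $(Z_i,Z_j,\gamma_i,\gamma_j)$. We use the argument of \cite{Ch,NPR}. With $\omega'$ an independent copy of $\omega$, put
\[
J_{ab}(\omega)=\int_0^1\E_{\omega'}\bigl\langle\nabla X_a\bigl(u\omega+\sqrt{1-u^2}\,\omega'\bigr),\nabla X_b(\omega)\bigr\rangle\,du .
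\]
The Gaussian covariance identity gives $\E J=\Cov X$ and $\E X_a\psi(X)=\sum_b\E J_{ab}\,\partial_b\psi(X)$. Differentiating along $X^u=\sqrt u\,X+\sqrt{1-u}\,X^\circ$, we obtain
\[
\E\varphi(X)-\E\varphi(X^\circ)=\frac12\int_0^1\E\tr\bigl\{\nabla^2\varphi(X^u)\,(J-\Cov X^\circ)\bigr\}\,du .
\]
The entries of $\Cov X-\Cov X^\circ$ are at most $\A(\epsilon_i+\epsilon_j)$. The Hessian bound, \eqref{jac} and the Poincar\'e inequality give $\Var J_{ab}\le\A(\epsilon_i+\epsilon_j)^2$. Since $\E\|X^u\|^2\le\A$, the Cauchy--Schwarz inequality proves (a).

(b) Apply (a) first to $h_i$ and $h_i'$, and then to the products $\xi_i^t\xi_j^s$ and $\xi_i^tz_i^s$. As functions of $X$, these products have Hessians bounded by $\A(1+\|X\|)$. For \eqref{orth}, note that
\[
\E\Xi_i^tZ_i^s=\Cov(Z_i^t,Z_i^s)\,\E\{h_i'(Z_i^t,\gamma_i)-\bar\beta_i^t\}=0 .
\]

(c) Put $E=\Cov\xi^t-\Cov\Xi^t$. By the Poincar\'e inequality, $\|E\|\le\A$. By (b),
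\[
\|E\|_4^4\le\A\sum_{i,j}E_{ij}^2(\epsilon_i^2+\epsilon_j^2)=o(n).
\]
So $E$ is itself an admissible matrix for the iteration, with a larger $\Lambda$. Apply \eqref{orth} to the iteration with matrices $M_1,\dots,M_t,E$. This gives
\[
\tr(E\Cov\xi^t)=\sum_i\E\,\xi_i^t(E\xi^t)_i=o(n).
\]
By \eqref{price} and $\|\Sigma^t\|\le\A$, the rows of $\Cov\Xi^t$ have bounded $\ell_1$ norms. Therefore
\[
|\tr(E\Cov\Xi^t)|\le\A\sum_i\max_j|E_{ij}|\le\A\,n^{3/4}\|E\|_4=o(n).
\]
Subtracting the two traces gives $\|E\|_{\Fr}^2=o(n)$.
\end{proof}

\end{document}
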